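\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmI}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\gr}{gr}
\newcommand{\et}{\textup{\'et}}
\newcommand{\proet}{\textup{pro\'et}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
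\newcommand{\sC}{\mathscr C}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Finite monodromy of isocrystals on arbitrary varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a convergent or overconvergent isocrystal on any variety over
a perfect field has finite geometric monodromy if and only if a finite
\'etale cover makes it geometrically trivial.  This answers a question of
P\'al and removes the properness hypothesis from a theorem of Langer and
Zhang.  On a geometrically unibranch variety, finiteness can be tested at
the generic point.  In general, the isocrystals trivialized by proper covers
are the discrete representations of the pro-\'etale fundamental group.  For
crystalline isocrystals on a smooth connected variety over an algebraically
closed field, the finiteness criterion holds exactly when every regular
function on the variety is constant.
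\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a variety over a perfect field $k$ of characteristic $p>0$, and
consider convergent or overconvergent isocrystals on $X$ without Frobenius
structure.  An isocrystal that becomes trivial on a finite \'etale cover has
finite monodromy.  The subject of this paper is the converse.

For objects carrying a Frobenius structure, the converse goes back to Crew
\cite[Prop.~4.4]{Crew92}; see also \cite[Section~3.3]{DA20}.  Without
Frobenius, it was proved by Lazda--P\'al \cite[Thm.~12.4]{LP} for smooth
projective $X$, and by Langer--Zhang \cite[Thm.~1]{LZ} for proper
geometrically unibranch $X$.  The nonproper case is left open in
\cite[Rmk.~3.3]{LZ}; for overconvergent isocrystals it is a question of
P\'al \cite[Rmk.~7.26]{Pal22}.  We prove the converse for all varieties.

Write $\widehat E$ for the convergent isocrystal underlying $E$.  At a
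generic point $\eta$, the isocrystal defines a module with connection
$E_\eta$ over a $p$-adically complete field with residue field $k(\eta)$.
We say that $E_\eta$ \emph{has algebraic solutions} if it acquires a
horizontal basis over a finite extension of that field
(Section~\ref{sec:conventions}).

\begin{thmI}\label{main}
Let $X$ be any geometrically connected $k$-variety.  For a convergent or
overconvergent isocrystal $E$ on $X/K$, the following are equivalent:
\begin{enumerate}
\item $E$ has finite geometric monodromy;
\item $E_{\overline k}$ becomes trivial on a finite \'etale cover of
      $X_{\overline k}$;
\item $E$ becomes geometrically trivial on a finite \'etale cover of $X$;
\item $\widehat E$ has finite geometric monodromy.
\end{enumerate}
If $X$ is geometrically unibranch, they are also equivalent to each of the
following:
\begin{enumerate}\setcounter{enumi}{4}
\item $E$ becomes geometrically trivial on a proper cover of $X$;
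\item $f^*\widehat E$ has finite geometric monodromy for some dominant
      morphism of varieties $f\colon Y\to X$;
\item the generic fibre of $E_{\overline k}$ has algebraic solutions.
\end{enumerate}
\end{thmI}

For geometrically unibranch $X$, Langer--Zhang prove that (2), (3) and (5)
are equivalent and imply (1).  They also deduce (2) from a dominant
trivialization in the overconvergent category
\cite[Thm.~3.1 and Cor.~3.4]{LZ}.  Their nodal curve \cite[Ex.~3.6]{LZ}
shows that (5) does not imply (1) in general.  The next theorem describes
what conditions (5)--(7) mean on an arbitrary variety.

\begin{thmI}\label{discrete}
Let $k$ be algebraically closed, let $X$ be a connected $k$-variety, and let
$x\in X(k)$.  For a convergent or overconvergent isocrystal $E$ on $X/K$,
the following are equivalent:
\begin{enumerate}
\item[(a)] a proper surjection trivializes $E$;
\item[(b)] an \'etale surjection trivializes $E$;
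\item[(c)] $f^*\widehat E$ has finite monodromy for some morphism of
      varieties $f\colon Y\to X$ with dense image;
\item[(d)] $E_\eta$ has algebraic solutions for every generic point $\eta$
      of $X$.
\end{enumerate}
These objects form a Tannakian subcategory, equivalent to the category of
finite-dimensional $K$-representations of $\pi_1^{\proet}(X,x)$ with open
kernel.  The monodromy groups of $E$ and $\widehat E$ both equal the Zariski
closure of the image of the corresponding representation.
\end{thmI}

One may also ask whether convergence is needed.  On smooth varieties there
is an exact answer.

\begin{thmI}\label{crys}
Let $k$ be algebraically closed, let $X$ be a smooth connected $k$-variety,
and consider isocrystals on the crystalline site of $X/W(k)$.
\begin{enumerate}
\item An isocrystal trivialized by a dominant morphism of varieties is
      convergent, has finite monodromy, and is trivialized by a finite
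      \'etale cover.
\item All isocrystals on $X$ with finite monodromy are trivialized by finite
      \'etale covers if and only if $\Gamma(X,\cO_X)=k$.
\end{enumerate}
\end{thmI}

The proofs start at the generic point.  Convergence forces algebraic
solutions to be unramified (Proposition~\ref{prop:unramified}).  This is an
instance of the relation between radii of convergence and ramification,
studied for curves in \cite{Bal12,BP20}.  We then show that on a smooth
variety a horizontal basis at the generic point extends, and is
automatically overconvergent (Proposition~\ref{prop:generic}).  For
morphisms of $F$-isocrystals, overconvergence is given by the full
faithfulness theorems of Tsuzuki and Kedlaya \cite{Tsu96,Ked04}.  Without
Frobenius, full faithfulness fails \cite{Abe11}, and we use instead the
Frobenius antecedents of Christol--Dwork \cite{CD94}.  Alterations and
proper descent, used as in \cite{LZ}, complete the proof of
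Theorems~\ref{main} and~\ref{discrete}.  For Theorem~\ref{crys}, we
construct a regular function on $X$ from a discriminant.

Finally, Example~\ref{ex:one-solution} shows that a single solution at the
generic point need not come from a subobject with finite monodromy.  It is a
convergent isocrystal on $\mathbb A^1$ with monodromy group $\SL_2$ whose
restriction to $\mathbb G_m$ is unipotent.

\section{Conventions and generic fibres}\label{sec:conventions}

Fix a complete discrete valuation ring $V$ with residue field $k$,
uniformizer $\pi$, and fraction field $K$ of characteristic zero.  We
normalize $v(p)=1$ and $|p|=p^{-1}$.  Varieties are separated and of finite
type over $k$, and covers are surjective.  As in \cite{LZ}, the categories
of convergent and overconvergent isocrystals on $X/K$ are denoted by
$\sC^\dagger(X)$ and $\sC^{\dagger\dagger}(X)$, and $\sC^\star(X)$ stands
for either.  An object is \emph{trivial} if it is a direct sum of copies of
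the unit $\one$.  The word \emph{geometric} refers to the base change
$E_{\overline k}$ on $X_{\overline k}$, whose coefficient field
$K_{\overline k}$ is the completed maximal unramified extension of $K$.
Conditions on monodromy are imposed on each connected component.

\emph{Except in the proof of Theorem~\ref{main}, we assume from now on that
$k$ is algebraically closed.}  We use the following two facts.
\begin{enumerate}
\item[(F1)] If $X$ is connected and $x\in X(k)$, then $\sC^\star(X)$ is
neutral Tannakian over $K$ with fibre functor $x^*$.  Pullbacks and
$E\mapsto\widehat E$ are exact tensor functors.  See
\cite[Section~2.3]{Ber96} and \cite[Section~1]{LZ}.
\item[(F2)] Zariski coverings and proper surjections are of effective
descent for $\sC^\star$ \cite[Thm.~4.6]{Ogus84}, \cite[Thm.~5.1]{Laz22}.
Hence so are all $h$-coverings, in particular \'etale surjections; see the
introduction of \cite{Laz22}.
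\end{enumerate}
Let $\pi_1^\star(X,x)$ be the Tannaka dual of $\sC^\star(X)$.  Its image
$G(E)$ in $\GL(x^*E)$ is the \emph{monodromy group} of $E$.  By (F1),
finiteness of monodromy is preserved by pullback and by
$E\mapsto\widehat E$.  Moreover, on any variety the endomorphisms of $\one$
are the locally constant $K$-valued functions.

A \emph{chart} on a smooth connected affine variety $U$ is a smooth formal
lift $\operatorname{Spf}R$ over $V$ with \'etale coordinates
$t_1,\dots,t_d$.  Put $\partial_i=\partial/\partial t_i$ and
$\partial^{[n]}=\prod_i\partial_i^{n_i}/n_i!$ for $n\in\mathbb N^d$.  Let
$\cO_F$ be the completion of $R_{(\pi)}$, and let $F$ be its fraction field.
It has uniformizer $\pi$ and residue field $k(U)$.  The $\partial_i$ extend
continuously to $F$, and then uniquely to its algebraic extensions.  The
Taylor homomorphism $f\mapsto\sum_n\partial^{[n]}(f)z^n$ sends $R$ to
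$R[[z_1,\dots,z_d]]$.  Localizing and completing gives
\begin{equation}\label{eq:taylor}
   |\partial^{[n]}f|\le|f|\qquad(f\in F).
\end{equation}
A convergent isocrystal on $U$ is a finite projective $R[1/p]$-module $M$
with an integrable connection such that, for a Banach norm on $M$,
\begin{equation}\label{eq:convergence}
   \|\partial^{[n]}m\|\,\rho^{|n|}\longrightarrow0
   \qquad(m\in M,\ 0<\rho<1).
\end{equation}

For a reduced divisor $D$ on a smooth variety $P$, let $\sC(P,D)$ be the
category of isocrystals on $P\setminus D$ overconvergent along $D$.  It
equals $\sC^\dagger(P)$ if $D=\emptyset$, and
$\sC^{\dagger\dagger}(P\setminus D)$ if $P$ is proper.  It is Zariski local
on $P$.  Suppose that $P$ has a chart and that $g\in R$ lifts an equation of
$D$.  The ring of overconvergent functions is
\[
 R^\dagger=\Bigl\{\,p^{-l}\sum_{n\ge0}a_n(\pi/g^m)^n\ :\
      l,m\in\mathbb N,\ a_n\in R\,\Bigr\}\subset F,
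\]
and $\sC(P,D)$ is a full subcategory of the category of finite projective
$R^\dagger$-modules with integrable connection.  For these descriptions see
\cite[Sections~2.1--2.3]{Ber96}.

Now let $\eta$ be a generic point of a variety $X$, and let
$E\in\sC^\star(X)$.  Choose a chart on a neighbourhood of $\eta$ in
$X_{\mathrm{red}}$, and let $M$ be the module given by $\widehat E$.  The
\emph{generic fibre} of $E$ at $\eta$ is $E_\eta=M\otimes F$.  It is
\emph{trivial over} an algebraic extension $F'/F$ if $E_\eta\otimes_FF'$ has
a basis killed by all $\partial_i$, and \emph{trivial} if one can take
$F'=F$.

After shrinking, a dominant morphism $f\colon U'\to U$ of integral varieties
lifts to any given charts.  The lift induces an embedding $F\to F'$ and a
horizontal isomorphism $(f^*E)_{\eta'}\simeq E_\eta\otimes_FF'$.  Thus the
pair $(F,E_\eta)$ is independent of the chart up to isomorphism, and
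triviality of the generic fibre is preserved by dominant pullback.  The
extensions $F'/F$ obtained from \'etale morphisms $f$ are exactly the finite
unramified extensions.

\begin{lem}[The regular representation]\label{lem:algebra}
Suppose that $X$ is connected and that $G=G(E)$ is finite.  There is a
commutative algebra object $\cA$ with $x^*\cA=\cO(G)$ whose values on charts
are finite \'etale algebras, with the following property.  If $F'/F$ is
finite and there is an $F$-algebra homomorphism $\cA_\eta\to F'$, then
$E_\eta$ is trivial over $F'$.  In particular, $E_\eta$ has algebraic
solutions.
\end{lem}

\begin{proof}
Let $\cA$ correspond to $\cO(G)$ with the translation action.  Since $K$ has
characteristic zero, $G$ is \'etale, so the trace form is an isomorphism
$\cA\to\cA^\vee$.  Hence the values of $\cA$ are \'etale.  The coaction on
$x^*E$ gives an isomorphism of $\cA$-modules
$E\otimes\cA\simeq\cA^{\oplus r}$, where $r$ is the rank of $E$.  A
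homomorphism of \'etale $F$-algebras commutes with the unique extensions of
the $\partial_i$.  Base change along $\cA_\eta\to F'$ therefore gives a
horizontal basis.
\end{proof}

\section{Generic trivializations}\label{sec:generic}

The two propositions of this section contain all the analysis needed for
Theorems~\ref{main} and~\ref{discrete}.

\begin{prop}[Algebraic solutions are unramified]\label{prop:unramified}
Let $E\in\sC^\star(X)$.  If $E_\eta$ has algebraic solutions, then it is
trivial over a finite unramified extension of $F$.
\end{prop}

\begin{proof}
Let $s_1,\dots,s_r$ be a horizontal basis over a finite extension of $F$,
and let $\ell_1,\dots,\ell_m$ generate $M^\vee$.  Put $y_{ij}=\ell_i(s_j)$
and $F'=F(y_{ij})$, so that $E_\eta$ is trivial over $F'$.  We have
$\partial^{[n]}y_{ij}=(\partial^{[n]}\ell_i)(s_j)$, and evaluation at $s_j$
is bounded on $M^\vee$.  Condition \eqref{eq:convergence} for $M^\vee$ gives
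\begin{equation}\label{eq:entries}
  |\partial^{[n]}y_{ij}|\,\rho^{|n|}\longrightarrow0\qquad(0<\rho<1).
\end{equation}

The residue field $\kappa'$ of $F'$ is finitely generated over $k$, so
$\bigcap_n\kappa'^{\,p^n}=k$.  Under this condition Epp's theorem
\cite{Epp73}, \cite[09F9]{Stacks} provides a finite extension $K'/K$ such
that a uniformizer of $K'$ is a uniformizer of the compositum $F''=F'K'$.
Consider the ring homomorphism
\[
  \tau\colon F''\longrightarrow F''[[z_1,\dots,z_d]],\qquad
  \tau(f)=\sum_n\partial^{[n]}(f)z^n.
\]
The ring $F''$ is generated by $F$, $K'$ and the $y_{ij}$, and the
$\partial_i$ kill $K'$.  By \eqref{eq:taylor} and \eqref{eq:entries}, every
$\tau(f)$ converges on the open unit polydisc.  For $\rho<1$, the Gauss norm
of radius $\rho$ is multiplicative on such series.  Thus
$f\mapsto\max_n|\partial^{[n]}f|\rho^{|n|}$ is an absolute value on $F''$,
and by \eqref{eq:taylor} it extends that of $F$.  Since $F$ is complete, it
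equals $|f|$.  Letting $\rho$ tend to $1$, we obtain
$|\partial_if|\le|f|$ on $F''$.

The $\partial_i$ therefore induce $k$-derivations of the residue field
$\kappa''$ of $F''$, with $\partial_it_j=\delta_{ij}$.  It follows that
$dt_1,\dots,dt_d$ are linearly independent in $\Omega^1_{\kappa''/k}$.  This
space has dimension $d$ because $k$ is perfect.  Hence
$\Omega^1_{\kappa''/k(\eta)}=0$, and $\kappa''/k(\eta)$ is separable.

Let $F_1\subset F''$ be the unramified extension of $F$ with residue field
$\kappa''$.  The subfield $F_1K'$ has residue field $\kappa''$ and contains
a uniformizer of $F''$, so it equals $F''$.  The extension $K'/K$ is given
by an Eisenstein polynomial, which remains Eisenstein over $F_1$.  Thus
$F''=F_1\otimes_KK'$, and
\[
   (E_\eta\otimes F'')^{\nabla}=(E_\eta\otimes F_1)^{\nabla}\otimes_KK'.
\]
Consequently $E_\eta\otimes F_1$ is spanned by horizontal vectors.
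\end{proof}

To extend solutions across a divisor, we need a statement in one variable.
Let $L$ be a complete discretely valued extension of $K$.  Put
\begin{align*}
 \cE&=\Bigl\{\textstyle\sum_{n\in\mathbb Z}a_nu^n\ :\ a_n\in L,\
       \inf_n v(a_n)>-\infty,\ \lim_{n\to\infty}v(a_{-n})=\infty\Bigr\},\\
 \cE^\dagger&=\Bigl\{\textstyle\sum_na_nu^n\in\cE\ :\
       \liminf_{n\to\infty}v(a_{-n})/n>0\Bigr\},\qquad
 \cE^+=\cO_L[[u]][1/p].
\end{align*}
Then $\cE$ is a field, complete for the Gauss valuation, $\cE^\dagger$ is a
dense subfield, and $\cE^+$ is a principal ideal domain.

\begin{lem}[Fundamental matrices]\label{lem:local}
Let $\cB$ be $\cE^+$ or $\cE^\dagger$.  If $T\in\GL_r(\cE)$ and
$(dT/du)T^{-1}\in\Mat_r(\cB)$, then $T\in\Mat_r(\cB)$.
\end{lem}

\begin{proof}
For $\cB=\cE^+$ we use Dwork's transfer argument.  The matrices
$H_n=\frac1{n!}(d^nT/du^n)T^{-1}$ have entries in $\cE^+$, and their Gauss
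norms are at most $|T|\,|T^{-1}|$.  Hence the formal solution
$Z=\sum_nH_n(0)u^n$ of $dZ/du=H_1Z$, $Z(0)=1$, has entries in $\cE^+$.  The
invertible matrix $T^{-1}Z$ has derivative zero, so it lies in $\GL_r(L)$.
This settles the first case.

Let $\cB=\cE^\dagger$.  We may multiply $T$ on the left by any element of
$\GL_r(\cE^\dagger)$.  By density, we may assume that $T=1+A$ with
$A\in p^8\Mat_r(\cO_\cE)$.  Write $[\,\cdot\,]_+$ for the part of a series
of degree $\ge0$ in $u$.  The map $Q\mapsto-[A+QA]_+$ is a contraction of
$p^8\Mat_r(\cO_L[[u]])$, and its fixed point satisfies $[(1+Q)T]_+=1$.
Putting $z=u^{-1}$, we may therefore assume that
\begin{equation}\label{eq:normalized}
    T\in1+p^8z\Mat_r(\cO_L\langle z\rangle).
\end{equation}
Let $\theta=z\,d/dz$ and $N=\theta(T)T^{-1}$.  For $c\ge0$, define
\[
   w_c\Bigl(\sum_{n\ge0}A_nz^n\Bigr)=\inf_n\bigl(v(A_n)-cn\bigr),
\]
where the valuation of a matrix is the least valuation of its entries.  We
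have $w_c(AB)\ge w_c(A)+w_c(B)$, $w_c(\theta A)\ge w_c(A)$, and
\begin{equation}\label{eq:concave}
   w_{\lambda c}\ge\lambda w_c+(1-\lambda)w_0\qquad(0<\lambda<1).
\end{equation}
A power series in $z$ lies in $\cE^\dagger$ if and only if its $w_c$ is not
$-\infty$ for some $c>0$.  Since $w_0(N)\ge8$, the hypothesis and
\eqref{eq:concave} give $w_c(N)\ge2$ for some $c>0$.  It remains to prove
the following assertion for every $c>0$.
\begin{itemize}
\item[$(\ast_c)$] If $T$ satisfies \eqref{eq:normalized} and
$w_c(\theta(T)T^{-1})\ge2$, then $T\in\Mat_r(\cE^\dagger)$.
\end{itemize}

Write $T=\sum T_nz^n$ and $N=\sum_{n\ge1}N_nz^n$.  The recursion
$nT_n=\sum_{j=1}^nN_jT_{n-j}$ gives $v(T_n)\ge cn-v(n!)\ge(c-1)n$.  So
$(\ast_c)$ holds for $c>1$, and it suffices to show that $(\ast_{3pc/4})$
implies $(\ast_c)$.

Put $\widetilde T=\sum_nT_{pn}z^n$, which again satisfies
\eqref{eq:normalized}.  Taylor's formula gives
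\[
  \widetilde T(z^p)=\frac1p\sum_{\zeta^p=1}T(\zeta z)
     =\sum_{m\ge0}\gamma_m\frac{z^m}{m!}\frac{d^mT}{dz^m},
  \qquad \gamma_m=\frac1p\sum_{\zeta^p=1}(\zeta-1)^m\in\mathbb Q.
\]
Here $\gamma_0=1$ and $v(\gamma_m)\ge\frac m{p-1}-1\ge v(m!)-1$.  As
$\gamma_m\to0$, the series converges for $w_0$.  We have
$z^m\,d^mT/dz^m=G_mT$, where
\[
    G_1=N,\qquad G_{m+1}=\theta(G_m)+G_mN-mG_m.
\]
By induction, $w_c(G_m)\ge2$ for all $m\ge1$.  In the expansion
\[
    S:=\widetilde T(z^p)\,T^{-1}=1+\sum_{m\ge1}\frac{\gamma_m}{m!}G_m,
\]
the sum converges coefficientwise and each of its terms has $w_c\ge1$.  So
$w_c(S-1)\ge1$, and $w_c(S^{\pm1})\ge0$.  The matrix
$\widetilde N=\theta(\widetilde T)\widetilde T^{-1}$ satisfies
\[
    p\,\widetilde N(z^p)=\theta(S)S^{-1}+SNS^{-1}.
\]
The right side has $w_c\ge1$, whence $w_{pc}(\widetilde N)\ge0$.  Also
$w_0(\widetilde N)\ge8$ by \eqref{eq:normalized}.  Now \eqref{eq:concave}
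with $\lambda=3/4$ gives $w_{3pc/4}(\widetilde N)\ge2$.  By
$(\ast_{3pc/4})$, the entries of $\widetilde T$ lie in $\cE^\dagger$, and so
do those of $T=S^{-1}\widetilde T(z^p)$.
\end{proof}

\begin{prop}[Extension of generic trivializations]\label{prop:generic}
Let $P$ be a smooth connected variety with generic point $\eta$, let $D$ be
a reduced, possibly empty, divisor on $P$, and let $E\in\sC(P,D)$.  If
$E_\eta$ is trivial, then $E$ is trivial.
\end{prop}

\begin{proof}
On any nonempty open subset of $P$, the horizontal sections of
$\one^{\oplus r}$ are the constant vectors.  So if $E$ is trivial on the
members of a finite covering by nonempty open sets, a horizontal basis on
their intersection extends uniquely to each member, and the extensions glue.
We may therefore assume that $P$ has a chart $R$, and that $g\in R$ lifts an
equation of $D$.

Let $\xi$ be a point of codimension one of $P$.  The local ring $R_\xi$ is
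regular of dimension two, with parameters $\pi$ and $u$, where we take $u=g$
if $\xi\in D$.  The complete discrete valuation ring
$\cO_L=\widehat{R_\xi}/(u)$ has uniformizer $\pi$, so it is formally smooth
over $V$ because $k$ is perfect.  Hence
$\widehat{R_\xi}\simeq\cO_L[[u]]$ as a $V$-algebra.  Let $\cE_\xi$,
$\cE_\xi^\dagger$, $\cE_\xi^+$ be the corresponding rings of series.  Since
$\cO_F/\pi^n=(R_\xi/\pi^n)[1/u]$, we obtain an isometric embedding
$\iota_\xi\colon F\to\cE_\xi$.  Put $\cB_\xi=\cE_\xi^\dagger$ if $\xi\in D$,
and $\cB_\xi=\cE_\xi^+$ otherwise.  We claim that
\begin{equation}\label{eq:hartogs}
  R^\dagger=\{f\in F:\iota_\xi(f)\in\cB_\xi\text{ for all }\xi\}.
\end{equation}

The inclusion from left to right is clear.  Let $f\in\cO_F$ belong to the
right side.  Only finitely many $\xi$ lie in $D$, so there is an $m$ such
that $\iota_\xi(g^{mn}f)$ has no pole modulo $\pi^n$, for every $\xi$ and
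every $n\ge1$.  By faithful flatness of completion, the class of $g^{mn}f$
in $\cO_F/\pi^n$ lies in $R_\xi/\pi^n$ for every $\xi$.  The ring $R/\pi^n$
is Cohen--Macaulay, with total ring of fractions $\cO_F/\pi^n$.  Hence this
class lies in $R/\pi^n$.  Choose $f_n\in g^{-mn}R$ congruent to $f$ modulo
$\pi^n$.  Then $f_{n+1}-f_n\in\pi^ng^{-m(n+1)}R$, so
\[
   f=f_1+\sum_{n\ge1}(f_{n+1}-f_n)
    =\pi^{-1}\sum_{n\ge1}a_n(\pi/g^m)^n,\qquad a_n\in R.
\]
This proves \eqref{eq:hartogs}.

Let $M^\dagger$ be the projective $R^\dagger$-module given by $E$, and let
$s_1,\dots,s_r$ be a horizontal basis of $M^\dagger\otimes F=E_\eta$.  The
chain rule
\[
  \frac d{du}\circ\iota_\xi
    =\sum_i\frac{d\,\iota_\xi(t_i)}{du}\;\iota_\xi\circ\partial_i
\]
holds on $R$, and hence on $F$.  Its coefficients lie in $\cO_L[[u]]$.  The
free module $M^\dagger\otimes\cB_\xi$ therefore carries a connection for
$d/du$, and the $s_j$ form a horizontal basis of
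$M^\dagger\otimes\cE_\xi$.  Lemma~\ref{lem:local}, applied to their matrix
of coordinates, gives $s_j\in M^\dagger\otimes\cB_\xi$.  By
\eqref{eq:hartogs}, every linear form on $M^\dagger$ sends $s_j$ into
$R^\dagger$.  Since $M^\dagger$ is projective, $s_j\in M^\dagger$.  The same
argument applies to the dual basis, so the $s_j$ form a basis of
$M^\dagger$.
\end{proof}

\section{\'Etale covers and finite geometric monodromy}\label{sec:global}

Let $\Loc(X)$ be the category of locally constant sheaves of
finite-dimensional $K$-vector spaces on $X_{\et}$.  Here $K$ is regarded as
a discrete field.

\begin{lem}[Locally constant isocrystals]\label{lem:loc}
There is an exact, fully faithful, $K$-linear tensor functor
$\Phi\colon\Loc(X)\to\sC^\star(X)$, compatible with pullback and with
$E\mapsto\widehat E$.  For connected $X$, its essential image consists of
the objects trivialized by an \'etale surjection.  This image is stable
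under subquotients and contains every object trivialized by a proper
surjection.
\end{lem}

\begin{proof}
On any variety, morphisms of constant sheaves $K^r\to K^s$ and morphisms
$\one^{\oplus r}\to\one^{\oplus s}$ are both given by locally constant
matrices.  Thus $K^r\mapsto\one^{\oplus r}$ is a fully faithful tensor
functor on constant sheaves, compatible with all pullbacks.  By \'etale
descent it extends to $\Phi$, with the stated essential image.  Exactness
and stability under subquotients can be checked on the connected components
of an \'etale cover, where they follow from (F1).

Suppose that $f\colon Y\to X$ is proper and surjective and that
$f^*E\simeq\one^{\oplus r}$.  The descent datum of $f^*E$ is a locally
constant matrix on $Y\times_XY$, so it is also a descent datum on the
constant sheaf $K^r$.  Proper surjections are of effective descent for
\'etale sheaves \cite[Exp.~VIII, Thm.~9.4]{SGA4}.  We obtain a sheaf of
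$K$-vector spaces $\cL$ on $X_{\et}$ with $f^*\cL\simeq K^r$.

This sheaf is locally constant.  Indeed, a point of $X(k)$ has an \'etale
neighbourhood $(U,y)$ with a morphism $\beta\colon K^r\to\cL|_U$ that is
bijective on the stalk at $y$.  On $Y\times_XU$, the morphism $\beta$ is a
locally constant matrix.  The locus where this matrix is singular is closed
and misses the fibre over $y$.  Its image in $U$ is closed because $f$ is
proper, and $\beta$ is an isomorphism on the complement of that image.

Now $\Phi(\cL)$ and $E$ have the same descent datum along $f$, so they are
isomorphic by (F2).
\end{proof}

We recall three properties of the Bhatt--Scholze group
$\Pi=\pi_1^{\proet}(X,x)$ of a connected variety
\cite[Section~7.4]{BS15}.  Taking the stalk at $x$ identifies locally
constant sheaves of sets on $X_{\et}$ with those $\Pi$-sets on which an open
subgroup acts trivially.  The finite ones correspond to finite \'etale
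$X$-schemes.  If $X$ is geometrically unibranch, then $\Pi$ is the profinite
group $\pi_1^{\et}(X,x)$.

\begin{proof}[Proof of Theorem~\ref{discrete}]
Lemma~\ref{lem:loc} gives (a)$\Rightarrow$(b), and (b) clearly implies (c)
and (d).

Assume (c) or (d).  To prove (a), it suffices to treat each irreducible
component $Z$ of $X$, with its reduced structure.  There is a dominant
morphism $U\to Z$, with $U$ integral, such that the generic fibre of $E|_U$
has algebraic solutions.  In case (d), take $U=Z$.  In case (c), the generic
point of $Z$ lies in $f(Y)$ by Chevalley's theorem; take for $U$ the closure
of a point above it, and apply Lemma~\ref{lem:algebra}.  By
Proposition~\ref{prop:unramified}, we may replace $U$ by an integral variety
\'etale over it and assume that the generic fibre of $E|_U$ is trivial.

By Nagata's theorem, choose integral compactifications $Z^c$ and $U^c$.
After replacing $U^c$ by the closure of the graph, $U\to Z$ extends to a
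surjection $U^c\to Z^c$.  By \cite[Thm.~4.1]{dJ96}, there is an alteration
$P\to U^c$, with $P$ smooth, connected and projective, such that the
preimage $D$ of $Z^c\setminus Z$ is the support of a divisor.  The morphism
$P\setminus D\to Z$ is proper and surjective.  The pullback of $E$ to
$P\setminus D$ has trivial generic fibre, because an open subset of $P$
dominates $U$.  It is therefore trivial by Proposition~\ref{prop:generic},
applied to $(P,D)$ in the overconvergent case and to
$(P\setminus D,\emptyset)$ in the convergent case.  This proves (a).

The category $\Loc(X)$ is equivalent to that of finite-dimensional
$K$-representations $\varrho$ of $\Pi$ with open kernel.  By
Lemma~\ref{lem:loc}, the functor $\Phi$ identifies it with the full
subcategory defined by (b).  That subcategory is stable under subquotients,
so the monodromy group of $\Phi(\cL)$ is the Zariski closure of
$\varrho(\Pi)$.  This holds in both $\sC^\dagger(X)$ and
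$\sC^{\dagger\dagger}(X)$, and $E$ and $\widehat E$ come from the same
sheaf.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Here $k$ is perfect, and we apply Theorem~\ref{discrete} to
$E_{\overline k}$.  Each of (1), (2) and (4) implies (c).  To compare them,
we may therefore assume that $E_{\overline k}=\Phi(\cL)$, where $\cL$
corresponds to a representation $\varrho$.  Conditions (1) and (4) both say
that $\varrho$ has finite image.  Equivalently, $\cL$ becomes constant on a
finite \'etale cover.  This is (2), since $\Phi$ is fully faithful and
commutes with pullback.

Clearly (3) implies (2).  For the converse we follow
\cite[proof of Thm.~3.1]{LZ}.  A cover as in (2) comes from a finite \'etale
cover $Y\to X_{k'}$, for some finite Galois extension $k'/k$.  Then $Y\to X$
is a finite \'etale cover, and $Y\times_k\overline k$ is a disjoint union of
Galois conjugates of the given cover.  The group
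$\operatorname{Gal}(\overline k/k)$ acts compatibly on $X_{\overline k}$ and
$K_{\overline k}$ and preserves $E_{\overline k}$ up to isomorphism.  So
every conjugate trivializes $E_{\overline k}$.

Finally, let $X$ be geometrically unibranch, so that $X_{\overline k}$ is
irreducible.  The implications (3)$\Rightarrow$(5)$\Rightarrow$(6) are
immediate, and (6)$\Rightarrow$(7) follows from (c)$\Rightarrow$(d).  Under
(7), the object $E_{\overline k}$ comes from a representation with open
kernel of a profinite group.  Its image is finite, which gives (1).
\end{proof}

The first assertion below was proved in \cite[Cor.~3.5]{LZ} for proper
geometrically unibranch varieties.

\begin{cor}[Components of the fundamental group]\label{cor:components}
For every connected variety $X$ and every $x\in X(k)$, the group of
components of $\pi_1^\star(X,x)$ is the pro-constant $K$-group scheme
$\pi_1^{\et}(X,x)$.  Moreover, an overconvergent isocrystal $E$ on $X$ is
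trivial if and only if $\widehat E$ is trivial.
\end{cor}

\begin{proof}
The group of components is the Tannaka dual of the subcategory of objects
with finite monodromy.  By Theorem~\ref{discrete}, these are the
representations of $\Pi$ with open kernel and finite image, that is, the
representations of $\pi_1^{\et}(X,x)$ with open kernel.  If $\widehat E$ is
trivial, then (c) holds, so $G(E)=G(\widehat E)=1$.
\end{proof}

For a dense open subset $U\subset X$, the homomorphism
$\pi_1^\dagger(U,x)\to\pi_1^\dagger(X,x)$ need not be surjective, even if
$X$ is smooth \cite[Thm.~1]{LZopen}.  The following weaker property does
hold.

\begin{cor}[Normal generation]\label{cor:normal}
Let $X$ be connected and geometrically unibranch, let $U\subset X$ be a
dense open subset, and let $x\in U(k)$.  The image of $\pi_1^\dagger(U,x)$
lies in no proper closed normal subgroup of $\pi_1^\star(X,x)$.
\end{cor}

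\begin{proof}
We must show that $E\in\sC^\star(X)$ is trivial if $\widehat E|_U$ is.  By
Theorem~\ref{discrete}, such an $E$ comes from a representation of
$\pi_1^{\et}(X,x)$ whose restriction to $\pi_1^{\et}(U,x)$ is trivial.  The
latter group surjects onto the former because $X$ is geometrically
unibranch.
\end{proof}

\begin{rmk}[The nodal curve]
For a rational curve with one node obtained from $\mathbb P^1$, the group
$\Pi$ is $\mathbb Z$.  So the rank $r$ objects trivialized by a proper cover
correspond to conjugacy classes in $\GL_r(K)$.  The case $r=1$ gives
\cite[Ex.~3.6]{LZ}.  In particular, none of (5), (6), (7) implies (1) on
this curve.
\end{rmk}

\begin{ex}[One solution is not enough]\label{ex:one-solution}
Put $q_i=p^{3^{i+1}}$ and $m_i=q_{i+1}-q_i$ for $i\ge0$, and define matrices
in $\SL_2(K[t])$ by
\[
  S_i=\begin{pmatrix}t^{m_i}&-p^{-3^i}\\ p^{3^i}&0\end{pmatrix},
  \qquad T_0=1,\qquad T_{i+1}=T_iS_i.
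\]
Their Gauss norms satisfy $|S_i^{\pm1}|=p^{3^i}$ and
$|T_i^{\pm1}|\le p^{(3^i-1)/2}$.  Let $Z_i=T_i(t+z)T_i(t)^{-1}$ be the
Taylor matrix of the system $y'=N_iy$, where $N_i=T_i'T_i^{-1}$.  Then
\[
  Z_{i+1}-Z_i=T_i(t+z)\bigl(S_i(t+z)-S_i(t)\bigr)S_i(t)^{-1}T_i(t)^{-1}.
\]
Fix $\rho<1$ and put $C_\rho=\max_nn\rho^n$.  Since
$|\binom mn|\le n|m|$ for $n\ge1$, the middle factor has norm at most
$C_\rho p^{-3^{i+1}}$ on $|t|\le1$, $|z|\le\rho$.  So $Z_{i+1}-Z_i$ has norm
at most $C_\rho p^{-3^i}$ there.  Taking the coefficient of $z$, we see that
the $N_i$ converge to a traceless matrix $N$ over $K\langle t\rangle$.  The
Taylor matrix $\lim Z_i$ of $y'=Ny$ has determinant one and converges for
$|z|<1$.  Thus $d-N\,dt$ defines a convergent isocrystal $E$ of rank two on
$\mathbb A^1$, with trivial determinant.

Let $e_1,e_2$ be the standard basis, and put $s_i=t^{-q_i}T_ie_1$.  We have
\[
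   s_{i+1}-s_i=p^{3^i}t^{-q_{i+1}}T_ie_2,\qquad
   s_i'-N_is_i=-q_it^{-1}s_i.
\]
The first expression has norm at most $p^{-(3^i+1)/2}$.  Hence the $s_i$
converge in $K\langle t,t^{-1}\rangle^2$ to a horizontal vector
$s\equiv t^{-q_0}e_1\pmod p$.  In particular, $E|_{\mathbb G_m}$ is an
extension of $\one$ by $\one$, and $s$ does not extend to $\mathbb A^1$.

Suppose that $E$ is reducible.  Its two constituents are trivial on
$\mathbb G_m$, hence trivial by Proposition~\ref{prop:generic}.  In a
suitable basis over $K\langle t\rangle$, the coordinates of $s$ then satisfy
$y_2'=0$ and $y_1'=ay_2$ with $a\in K\langle t\rangle$.  They can have no
polar part, a contradiction.  So $E$ is irreducible, and $E|_{\mathbb G_m}$
is nontrivial by the same proposition.  It follows that
$G(E|_{\mathbb G_m})=\mathbb G_a$ and $G(E)=\SL_2$.  In particular,
restriction of convergent isocrystals to a dense open subset is not full, so
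the proof of \cite[Cor.~3.4]{LZ} does not carry over to them.
\end{ex}

\section{Crystalline isocrystals}\label{sec:crystalline}

In this section $V=W(k)$, and $X$ is smooth and connected, with generic
point $\eta$.  A \emph{crystalline isocrystal} is a crystal of finite
presentation on $X/W(k)$, taken up to isogeny.  These objects form a neutral
Tannakian category over $K$ \cite{Dri22}.  On a chart, such an object is
given by a projective module $M=M_0[1/p]$, where $M_0$ is a finite
$R$-module with a topologically quasi-nilpotent integrable connection.  The
convergent isocrystals form the full subcategory where
\eqref{eq:convergence} holds on a covering by charts; see
\cite[Thm.~0.7.2]{Ogus90} and \cite[Section~1]{ES18}.  The definition of
$E_\eta$ and Lemma~\ref{lem:algebra} apply without change.

\begin{lem}[Removing roots of the coordinates]\label{lem:roots}
Let $E$ be a crystalline isocrystal on $X$, and choose a chart whose
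coordinates are units.  Suppose that $E_\eta$ is trivial over
$F_1(t_1^{1/q},\dots,t_d^{1/q})$, where $F_1/F$ is finite unramified and $q$
is a power of $p$.  Then $E$ is convergent, has finite monodromy, and is
trivialized by a finite \'etale cover.
\end{lem}

\begin{proof}
The $t_i$ form a $p$-basis of the residue field of $F_1$.  So the monomials
$t^{a/q}$ with $0\le a_i<q$ form a basis of the given field over $F_1$.  On
the summand $(E_\eta\otimes F_1)t^{a/q}$, the operator $t_i\partial_i$ acts
as $t_i\partial_i+a_i/q$ on $E_\eta\otimes F_1$.  This is injective if
$a_i\ne0$, since $t_i\partial_i$ preserves the $\cO_{F_1}$-lattice generated
by $M_0$, while $|a_i/q|>1$.  Thus all horizontal vectors lie in
$E_\eta\otimes F_1$.

We have shown that $E_\eta$ is trivial over a finite unramified extension,
a property independent of the chart.  Inequality \eqref{eq:taylor} holds on
such an extension, which is the field attached to a chart \'etale over $R$.
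So the operators $\partial^{[n]}$ are uniformly bounded on $E_\eta$.  Since
$R[1/p]\to F$ is isometric and $M$ is projective, a norm on $E_\eta$
restricts to a Banach norm on $M$.  Hence \eqref{eq:convergence} holds on
every chart.  Now $E$ satisfies condition (7) of Theorem~\ref{main}.
\end{proof}

For a perfect domain $A$ of characteristic $p$, put $K(A)=W(A)[1/p]$.  Let
$\Omega$ be an algebraically closed field of characteristic $p$, and let
$B_\Omega=\prod_jL_j$ be an \'etale $K(\Omega)$-algebra of degree $n$.  Each
field $L_j$ is totally ramified, of degree $e_j$, say.  Choose a uniformizer
$\varpi_j$ of $L_j$ such that $\varpi_j^{e_j}/p$ has residue $1$.  The
elements $\varpi_j^i\in L_j$, for $0\le i<e_j$, form a $W(\Omega)$-basis of
$\Lambda_\Omega=\prod_j\cO_{L_j}$.  Write the discriminant of this basis as
$p^\delta u$ with $u\in W(\Omega)^\times$, and set
\[
    \varepsilon(B_\Omega)=\overline u^{\,-n!}\in\Omega^\times.
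\]
Another choice of $\varpi_j$ changes the basis of $\cO_{L_j}/p$ by a
triangular matrix whose diagonal entries are $e_j$-th roots of unity.  So
$\varepsilon(B_\Omega)$ is independent of the choices.

The next lemma is in the spirit of the Deligne--Laumon semicontinuity of the
Swan conductor \cite{Lau81}, but its proof is elementary.

\begin{lem}[The discriminant function]\label{lem:disc}
Let $\cO$ be a valuation ring with fraction field $\Omega$ and residue field
$k'$.  Let $B$ be a finite free \'etale $K(\cO)$-algebra, and put
$B_\Omega=B\otimes K(\Omega)$.  Then $\varepsilon(B_\Omega)\in\cO$.  If
$\varepsilon(B_\Omega)\in\cO^\times$ and there is a $K(\cO)$-algebra
homomorphism $\chi\colon B\to K(k')$, then $e_j=1$ for some $j$.
\end{lem}

\begin{proof}
Call a basis of a $W(\Omega)$-lattice $\Gamma\subset B_\Omega$ \emph{good}
if it is also a $K(\cO)$-basis of $B$.  If $\Gamma$ has a good basis, it has
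one adapted to any given flag in $\Gamma/p\Gamma=\Omega^n$.  Indeed, the
flag meets $\cO^n$ in a flag of direct summands, since $\cO$ is a valuation
ring, and elements of $\GL_n(\cO)$ lift to $\GL_n(W(\cO))$.  Multiplying
some basis vectors by $p$, we find a good basis of any lattice between
$p\Gamma$ and $\Gamma$.  By iteration and scaling, every lattice has a good
basis.

For $0\le r\le1$, let $\Lambda_\Omega^r$ consist of the elements all of
whose components have valuation at least $r$.  These submodules give a flag
in $\Lambda_\Omega/p\Lambda_\Omega$.  For $r<1$, its graded piece $\gr^r$
has as a basis the classes of the $\varpi_j^{re_j}$ with
$re_j\in\mathbb Z$.  Choose a good basis $b_1,\dots,b_n$ of $\Lambda_\Omega$
adapted to this flag.  Since $K(\cO)\cap W(\Omega)=W(\cO)$, we have
\[
    \Lambda:=B\cap\Lambda_\Omega=\bigoplus_iW(\cO)b_i.
\]
Thus $\Lambda$ is a finite $W(\cO)$-algebra.  As $B$ is \'etale, the
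discriminant of $(b_i)$ lies in
$K(\cO)^\times=p^{\mathbb Z}W(\cO)^\times$.  It is therefore $p^\delta u'$
with $u'\in W(\cO)^\times$.

Suppose that $\gr^r\ne0$, and that $b\in\Lambda\cap\Lambda_\Omega^r$ has
class $\sum_ja_j\varpi_j^{re_j}$ in $\gr^r$.  The element
$b^{n!}/p^{r\cdot n!}$ lies in $\Lambda$, and its component in $L_j$ has
residue $a_j^{n!}$.  So $a_j$ is integral over $\cO$, that is, $a_j\in\cO$.
Consequently the matrix expressing $(b_i)$ in the basis $(\varpi_j^i)$ is
block triangular modulo $p$, and its diagonal blocks $A_r$ have entries in
$\cO$.  Comparing discriminants gives
\[
    \overline u^{\,-1}=(\overline{u'})^{-1}\prod_r\det(A_r)^2\in\cO.
\]
This proves the first assertion.

If $\varepsilon(B_\Omega)$ is a unit, every $A_r$ is invertible over $\cO$.
Suppose that $e_j>1$ for all $j$.  For each $j$ we can then find
$\beta_j\in\Lambda\cap\Lambda_\Omega^{1/e_j}$ whose class in $\gr^{1/e_j}$
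is $\varpi_j$.  The element $c_j=\beta_j^{e_j}/p$ lies in $\Lambda$.  It has
residue $1$ in $L_j$ and residue $0$ in the other factors.  Hence a power of
$1-\sum_jc_j$ lies in $B\cap p\Lambda_\Omega=p\Lambda$.  By integrality,
$\chi(\Lambda)\subset W(k')$, so some $\chi(c_j)$ is a unit.  Then
$\chi(\beta_j)\in W(k')$ has valuation $1/e_j$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{crys}]
We may assume that $\dim X>0$.  Fix a chart $R$ on an open subset of $X$
whose coordinates are units.

We first prove (1).  Let $Y\to X$ be a dominant morphism trivializing $E$.
Replacing $Y$ by the closure of a closed point of its generic fibre, we may
assume that $Y$ is integral and that $k(Y)/k(X)$ is finite.  Let $\kappa_1$
be the separable closure of $k(X)$ in $k(Y)$.  For some power $q$ of $p$,
\[
  k(Y)\subset\kappa_1^{1/q}=\kappa_1(t_1^{1/q},\dots,t_d^{1/q}).
\]
Let $R_1$ be a chart \'etale over $R$ whose special fibre has function field
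$\kappa_1$.  After shrinking it, the morphism to $X$ from the special fibre
of the chart $R_1[t_1^{1/q},\dots,t_d^{1/q}]$ factors through $Y$.  So $E$
is trivial on that chart, and Lemma~\ref{lem:roots} applies.

We turn to (2).  Assume that $\Gamma(X,\cO_X)=k$ and that $E$ has finite
monodromy group $G$ at $x\in X(k)$.  Let $\cA$ be the algebra of
Lemma~\ref{lem:algebra}.  For a perfect domain $A$ and a morphism
$\Spec A\to X$, evaluation on the divided power thickenings $W_m(A)$ gives a
finite \'etale $K(A)$-algebra $\cA(A)$, compatibly with base change in $A$.
If the morphism factors through a chart, $\cA(A)$ is obtained from the value
on that chart by any lift to $W(A)$.  Let $\Omega$ be an algebraic closure
of $k(X)$, and put $\varepsilon=\varepsilon(\cA(\Omega))$.  By
functoriality, $\varepsilon$ is fixed by
$\operatorname{Aut}(\Omega/k(X))$.  So $\varepsilon^q\in k(X)^\times$ for
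some power $q$ of $p$.

Let $X'$ be either $X$ or its blow-up at $x$, and let $\xi\in X'$ have
codimension one.  Choose a valuation ring $\cO$ of $\Omega$ with
$\cO\cap k(X)=\cO_{X',\xi}$.  If $R'$ is a chart near $\xi$, a lift
$R'\to W(\cO)$ factors through the two-dimensional regular local ring
$R'_\xi$.  As $R'_\xi[1/p]$ is a principal ideal domain, $\cA(\cO)$ is free,
and Lemma~\ref{lem:disc} applies to it.

Taking $X'=X$, we find that $\varepsilon^q$ is regular in codimension one.
It is thus a nonzero element of $\Gamma(X,\cO_X)=k$, so
$\varepsilon\in k^\times$.  Now let $\xi$ be the generic point of the fibre
over $x$ in the blow-up.  Then $\varepsilon\in\cO^\times$, and
$\Spec k'\to X$ factors through $x$.  Therefore
$\cA(k')=\cO(G)\otimes_KK(k')$, and the identity of $G$ gives a homomorphism
$\cA(\cO)\to K(k')$.  By Lemma~\ref{lem:disc}, there is a
$K(\Omega)$-algebra homomorphism
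\[
    h\colon\cA(\Omega)\longrightarrow K(\Omega).
\]

Choose the lift $R\to W(\Omega)$ that sends each $t_i$ to the Teichm\"uller
representative of its residue.  It embeds $F$ in $K(\Omega)$, and
$\cA(\Omega)=\cA_\eta\otimes_FK(\Omega)$.  Let $F_\infty\subset K(\Omega)$
be the union of the fields $F_1(t_1^{1/q},\dots,t_d^{1/q})$, where $F_1/F$
is finite unramified, $q$ is a power of $p$, and the roots are Teichm\"uller
representatives.  This field is henselian, with uniformizer $p$ and residue
field $\Omega$.  Its completion is therefore $K(\Omega)$, and by Krasner's
lemma it is algebraically closed in $K(\Omega)$.  So $h(\cA_\eta)$ lies in
one of the fields $F_1(t_1^{1/q},\dots,t_d^{1/q})$.  By
Lemmas~\ref{lem:algebra} and~\ref{lem:roots}, a finite \'etale cover
trivializes $E$.

For the converse, consider the connection
\[
    \nabla=d-\frac{p\,t^{p-1}}{1+pt^p}\,dt
\]
on $W(k)\langle t\rangle$.  It is trivial modulo $p$, hence topologically
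quasi-nilpotent, and defines a crystalline isocrystal $E_0$ of rank one on
$\mathbb A^1$.  The unit $1+pt^p$ trivializes $E_0^{\otimes p}$.  In the
formal solution $(1+pt^p)^{1/p}$, the coefficient of $t^{pn}$ has valuation
$-v(n!)$.  Its radius of convergence is $p^{-1/(p(p-1))}<1$, so $E_0$ is not
convergent.  By (1), no dominant morphism trivializes $E_0$.  If
$\Gamma(X,\cO_X)\ne k$, there is a dominant morphism
$f\colon X\to\mathbb A^1$.  The monodromy group of $f^*E_0$ is contained in
$\mu_p$, and no finite \'etale cover of $X$ trivializes $f^*E_0$.
\end{proof}

\end{document}
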